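# Effective density on homogeneous spaces without a spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Kogler proved that a dense subgroup with algebraic entries of a simple Lie group G acts on G/Λ with logarithmic diameter. We give a short elementary proof that treats compact and non-compact G together. It uses no spectral gap, flattening lemma, product theorem or recurrence estimate. The only non-textbook theorem it needs is the qualitative fact that a dense subgroup of G contains a dense free subgroup.

## 1. Introduction

Let $G$ be a connected simple Lie group with finite centre and Lie algebra $\mathfrak g$. Let $d$ be a right-invariant Riemannian metric on $G$; any two such metrics are bi-Lipschitz equivalent. Write $d(g)=d(g,\mathrm{id})$. Let $\Lambda<G$ be a lattice, and give $X=G/\Lambda$ the quotient metric.

Kim and Kogler [KK] measure depth in the cusps by a height function $\mathrm{ht}:X\to[1,\infty)$, which they specify by a list of properties [KK, §3.1]. We need only one: every $x\in X$ equals $g\Lambda$ for some $g$ with $\|\mathrm{Ad}\,g\|\ll \mathrm{ht}(x)^{O(1)}$. This is trivial for compact $X$, where $\mathrm{ht}\equiv1$. By the Cartan decomposition, it gives
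$$x=g\Lambda\quad\text{with}\quad d(g)\ll 1+\log \mathrm{ht}(x).\tag{1}$$

Let $\mathrm{diam}_r(X,S,x_0)$ be the least $l$ such that every point of height at most $1/r$ is at distance less than $r$ from $S^lx_0$. The main theorem of [KK] is the following.

**Theorem 1** ([KK, Theorem 1.1]). *Let $S\subset G$ be a symmetric set generating a dense subgroup. Suppose that $\mathrm{Ad}(S)$ has algebraic entries in some basis of $\mathfrak g$. Then for all $x_0\in X$ and $0<r\le 1/2$,*
$$\mathrm{diam}_r(X,S,x_0)\ll_{\Lambda,S}\log(1/r)+\log\mathrm{ht}(x_0).$$

As in [KK], the bound concerns small $r$, since its right side can vanish at $r=1$. We deduce it from the corresponding statement in the group.

**Theorem 2.** *Let $S$ be as in Theorem 1. For all $g\in G$ and $0<r\le1/2$, there is a word $\gamma$ in $S$ of length $\ll_S\log(1/r)+d(g)$ with $d(g,\gamma)<r$.*

*Proof of Theorem 1 from Theorem 2.* The set $S^2$ is symmetric and generates a subgroup of index at most two in $\langle S\rangle$. This subgroup is dense because $G$ is connected, so Theorem 2 applies to $S^2$. Since $\mathrm{id}\in S^2$, every word of length at most $l$ in $S^2$ lies in $S^{2l}$.

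If $\mathrm{ht}(y)\le1/r$, then (1) gives $y=gx_0$ with $d(g)\ll\log(1/r)+\log\mathrm{ht}(x_0)$. Approximate $g$ by a word $\gamma$ in $S^2$, and use $d_X(gx_0,\gamma x_0)\le d(g,\gamma)$. ∎

### Previous proofs

The proof in [KK] uses the $L^2$-flattening and escape-from-subgroups theorems of Boutonnet, Ioana and Salehi Golsefidy [BISG]. These rest on Bourgain's discretized sum-product theory [Bo], de Saxcé's product theorem [dS], the non-commutative Balog–Szemerédi–Gowers lemma and an effective Nullstellensatz. The proof also uses the spectral gap on $L^2(X)$ and Eskin–Margulis recurrence. For compact $G$ it quotes Benoist–de Saxcé [BdS], who extended the work of Bourgain–Gamburd [BG1, BG2].

The shortest earlier route I know obtains Theorem 2 from the local spectral gap theorem [BISG, Corollary H], as observed by Deroin–Hurtado [DH, §9] and Kuperberg [Ku, §2.2]. It needs the same flattening machinery and, in addition, a mixing inequality.

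The other results I know do not give Theorem 1:

- The Solovay–Kitaev method is elementary and needs no algebraicity, but its best length bound is $\log^{\alpha}(1/r)$ for $\alpha>1.44042\ldots$ [Ku].
- Bénard–He [BH] prove effective equidistribution of Zariski-dense walks by projection theorems. Their bound for a single starting point requires $G$ non-compact and $\Lambda$ arithmetic.
- O'Regan–Shmerkin–Wang [OSW] simplify Bourgain's theorems, which are the first link of the chain above.

### What is new

Theorems 1 and 2 are known. What is new is a direct proof, given in full in §§2–5.

Multiplying conjugates of a tiny element $\exp Z$ applies a signed sum of matrices $\mathrm{Ad}\,\gamma$ to $Z$, up to a quadratic error. We show that it suffices for such sums to be finely dense in *some* ball, whose radius may be any exponential in the word length. This statement is weak enough to follow from pigeonhole arguments and one second-moment computation. An averaging operator lets us run the main pigeonhole argument among scalars, so concentration near subgroups never has to be considered.

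Several ingredients are adapted from earlier work:

- The halving argument for ratio sets is from Guth–Katz–Zahl [GKZ].
- Using a generic projection and then removing its coefficients is the idea of Edgar–Miller [EM]. Proposition 5 is a weak relative of [Bo, Theorem 6] and [OSW, Theorem 1.1].
- Linearizing near the identity is familiar from [BG2, dS].
- The pigeonhole construction of small words is standard; see [BISG, MY].
- The final iteration is that of Solovay–Kitaev; see [Ku].

Kim and Kogler reach Theorem 1 through an equidistribution theorem for an auxiliary walk. We do not need it, but §6 gives a shorter derivation of it as a supplement.

## 2. Short matrices and short scalars

We use the following result.

> **Breuillard–Gelander** [BrG, Theorem 1.1]. Every dense subgroup of a connected semisimple real Lie group contains two elements that generate a dense free subgroup.

These two elements are fixed words in $S$. So in proving Theorem 2 we may assume that $S$ is finite and that $\Gamma=\langle S\rangle$ is free. Then $\mathrm{Ad}$ is injective on $\Gamma$, because its kernel is finite. Let $\ell$ denote word length. In §§2–5, implied constants depend only on $G$ and $S$.

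Let $\mathcal M\subset\mathrm{End}(\mathfrak g)$ be the real span of $\mathrm{Ad}\,\Gamma$, and let $p=\dim_{\mathbb R}\mathcal M$. By density $\mathcal M$ contains $\mathrm{Ad}\,G$, so it acts irreducibly on $\mathfrak g$. Hence $\mathcal M$ is a simple algebra, and its centre $\mathbb K$ is $\mathbb R$ or $\mathbb C$. We call the elements of $\mathbb K$ *scalars*.

Fix a Euclidean norm on $\mathfrak g$, Hermitian if $\mathbb K=\mathbb C$, and give $\mathcal M$ the operator norm. For $Z\ne0$ the map $T\mapsto TZ$ from $\mathcal M$ to $\mathfrak g$ is onto. By compactness of the unit sphere, there is $C_0$ such that for all $V\in\mathfrak g$ and $Z\neq0$,
$$V=TZ\quad\text{for some }T\in\mathcal M\text{ with }\|T\|\le C_0|V|/|Z|.\tag{2}$$

For positive integers $k,n$ define
$$W_k(n)=\{\text{sums of at most }k\text{ terms }\pm\mathrm{Ad}\,\gamma\text{ with }\ell(\gamma)\le kn\},\qquad R_k(n)=W_k(n)\cap\mathbb K.$$
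The parameter $n$ will be large. We call a matrix or scalar *short* if it lies in $W_k(n)$ with $k$ bounded in terms of $G$ and $S$ only. Sums and products of boundedly many short elements are short. Since $W_k(jn)\subset W_{jk}(n)$, we may always replace $n$ by a fixed multiple.

Liouville's inequality gives constants $C_k$ such that
$$e^{-C_kn}\le\|T\|\le e^{C_kn}\qquad\text{for }0\ne T\in W_k(n).\tag{3}$$
Indeed, the entries of $\mathrm{Ad}(S)$ lie in a number field and have a common denominator $D\in\mathbb N$. The entries of $D^{kn}T$ are algebraic integers whose conjugates all have size at most $e^{O_k(n)}$. The product of the conjugates of a non-zero algebraic integer has modulus at least $1$.

**Lemma 3.** *There is $k$ such that for all large $n$:*

*(a) there is $Z\in\mathfrak g$ with $\exp Z\in\Gamma$, $\ell(\exp Z)\le kn$ and $e^{-kn}\le|Z|\le e^{-n}$;*

*(b) there is $b\in R_k(n)$ with $e^{-kn}\le|b|\le e^{-n}$;*

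*(c) $\#R_k(n)\ge e^n$.*

*Proof.* Let $\lambda=2^{1/(3p)}$, and let $m$ be a large fixed multiple of $n$. By density there are non-commuting $x,y\in\Gamma$ with $\|\mathrm{Ad}\,x^{\pm1}\|,\|\mathrm{Ad}\,y^{\pm1}\|\le\lambda$. Since $\Gamma$ is free, they freely generate a free group.

The $2^m$ positive words of length $m$ in $x,y$ therefore give distinct points in the ball of radius $\lambda^m$ in $\mathcal M$. Two of these words, $w$ and $w'$, give points at distance $\ll\lambda^m2^{-m/p}=\lambda^{-2m}$. Then $\gamma=w^{-1}w'$ satisfies
$$0<\|\mathrm{Ad}\,\gamma-I\|\ll\lambda^{-m}.$$
So $\gamma$ is a central element of $G$ times $\exp Y$, where $|Y|\asymp\|\mathrm{Ad}\,\gamma-I\|$. If $h$ is the order of the centre of $G$, then $\gamma^h=\exp(hY)$. Taking $Z=hY$ proves (a), with the lower bound coming from (3).

For (b) and (c) we construct a map from matrices to scalars. The $\mathbb Q$-span $\mathcal A$ of $\mathrm{Ad}\,\Gamma$ is a finite-dimensional $\mathbb Q$-algebra. It is semisimple, since a nilpotent ideal of $\mathcal A$ spans a nilpotent ideal of $\mathcal M$. Hence the form $\mathrm{Tr}(uv)$ is non-degenerate, where $\mathrm{Tr}$ is the trace of the regular representation of $\mathcal A$.

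Take bases $(u_i)$, $(v_i)$ of $\mathcal A$ that are dual for this form, and define the Casimir operator
$$\tau(T)=N\sum_iu_iTv_i\qquad(T\in\mathcal M).$$
Here the integer $N\ge1$ clears denominators, so that $\tau$ sends short matrices to short matrices.

For $a\in\mathcal A$ put $c_{ij}=\mathrm{Tr}(au_iv_j)$. Then $au_i=\sum_jc_{ij}u_j$ and $v_ja=\sum_ic_{ij}v_i$, so $a\tau(T)=\tau(T)a$. Thus $\tau$ takes values in $\mathbb K$. It is non-zero because $\mathrm{Tr}\,\tau(I)=N\dim_{\mathbb Q}\mathcal A$.

The common kernel of the maps $T\mapsto\tau(uTv)$, for $u,v\in\mathrm{Ad}\,\Gamma$, is a proper two-sided ideal of $\mathcal M$, hence zero. So $p$ of these maps form an injective real-linear map $\Phi:\mathcal M\to\mathbb K^p$. Its coordinates send short matrices to short scalars.

A non-zero coordinate of $\Phi(\mathrm{Ad}\,\gamma-I)$ gives (b), again using (3). Some coordinate of $\Phi$ takes at least $2^{m/p}$ values on the $2^m$ matrices above, which gives (c). ∎

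## 3. Ratios of short scalars are dense

**Lemma 4.** *There is $k$ such that for all large $n$, every $t\in[-1,1]$ is within $e^{-n}$ of a ratio $a/b$ with $a,b\in R_k(n)$ and $b\ne0$.*

*Proof.* Let $\eta=e^{-Cn}$. Call a set $A\subset\mathbb K$ *spread* if, for some $\sigma>0$, it lies in the disc $|a|\le\sigma$ and its points are at least $\eta\sigma$ apart. This property is invariant under multiplication by non-zero scalars.

Let $k_0$ be given by Lemma 3. By (3) we can fix $C$ so that $R_{k_0}(n)$ is spread. Let $M_k$ be the largest size of a spread subset of $R_k(n)$. Then
$$e^n\le M_k\le9\eta^{-2}\qquad(k\ge k_0).$$
Iterating $k\mapsto8k^2$ from $k_0$, we find after boundedly many steps a $k$ with
$$M_{8k^2}\le e^{n/2}M_k.$$
Choose a spread set $A\subset R_k(n)$ of size $M_k$, with radius $\sigma$. Put
$$Q=\{a/b:\ a,b\in A-A,\ b\ne0\}.$$

*Claim. If $x\in Q$, $|x|\le2$ and $y=(x\pm1)/2$, then $\mathrm{dist}(y,Q)\ll e^{-n/4}$.*

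Write $x=a/b$ with $a,b\in A-A$. For $u,v\in A$ we have $|u+yv|\le3\sigma$ and
$$2b(u+yv)=2bu+(a\pm b)v\in R_{8k^2}(n).$$
So multiplication by $2b$ turns a maximal $3\eta\sigma$-separated subset of $A+yA$ into a spread subset of $R_{8k^2}(n)$. Hence $A+yA$ is covered by $M_{8k^2}$ discs of radius $3\eta\sigma$.

One of these discs contains $u+yv$ for at least $M_k^2/M_{8k^2}\ge e^{n/2}$ pairs $(u,v)\in A^2$. Since $A$ is $\eta\sigma$-separated, each $v$ occurs in $O(1)$ of these pairs. So $\gg e^{n/2}$ different $v$ occur. These are $\eta\sigma$-separated points of the plane, so two of the pairs satisfy $|v-v'|\gg e^{n/4}\eta\sigma$. Then
$$\Big|y-\frac{u'-u}{v-v'}\Big|\le\frac{6\eta\sigma}{|v-v'|}\ll e^{-n/4},$$
which proves the claim.

Let $\Delta=\max_{t\in[-1,1]}\mathrm{dist}(t,Q)$. Since $0\in Q$, we have $\Delta\le1$. Every $t\in[-1,1]$ equals $(t'\pm1)/2$ for some $t'\in[-1,1]$. Apply the claim to a point $x\in Q$ within $\Delta$ of $t'$. This gives $\Delta\le\Delta/2+O(e^{-n/4})$, so $\Delta\ll e^{-n/4}$. Finally, replace $n$ by $5n$. ∎

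## 4. Short matrices are dense in some ball

The denominator in Lemma 4 depends on $t$. We obtain a common denominator by arranging to approximate only boundedly many numbers.

**Proposition 5.** *There is $k$ such that for all large $n$ there is $\rho\in[e^{-kn},e^{kn}]$ with the following property. Every $T\in\mathcal M$ with $\|T\|\le\rho$ is within $e^{-n}\rho$ of $W_k(n)$.*

*Proof.* By Lemma 3(c) there is a set $A$ of at least $e^n$ short scalars. By (3) it is $\delta$-separated and lies in the disc of radius $1/\delta$, where $\delta=e^{-Cn}$ for a fixed positive integer $C$. Put $q=(2p+2)C+1$. Then the Cartesian power $A^q\subset\mathbb K^q$ has at least $e^n\delta^{-2p-2}$ points. Give $\mathbb K^q$ the sup norm.

*Step 1: choose a scale.* Among all closed balls $B$ of radius $\sigma\ge\delta$, choose one that maximizes $\#(A^q\cap B)/\sigma^{p+1}$. Put $P=A^q\cap B$. Comparison with the ball of radius $1/\delta$ about $0$ gives $\sigma\le1/\delta$ and $\#P\ge e^n$. Since $P$ is $\delta$-separated in a space of real dimension at most $2q$,
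$$\delta/\sigma\ll e^{-n/(2q)}.\tag{4}$$
By maximality, a ball of radius $s\ge\delta$ contains at most $(s/\sigma)^{p+1}\#P$ points of $P$.

*Step 2: project at random.* Choose $Y_1,\dots,Y_q$ independently and uniformly in the unit ball of $\mathcal M$. Put $L(u)=\sum_iu_iY_i$ for $u\in\mathbb K^q$. For $u\neq0$, condition on all the $Y_i$ except one for which $|u_i|=|u|$. This gives
$$\mathbb P\big(\|L(u)\|\le\delta\big)\le(\delta/|u|)^p.$$
Group the pairs $(u,u')\in P^2$ by the least $s\in\{\delta,2\delta,4\delta,\dots\}$ with $|u-u'|\le s$. The expected number of pairs with $\|L(u)-L(u')\|\le\delta$ is then at most
$$(\#P)^2\sum_{s=2^j\delta\le4\sigma}(s/\sigma)^{p+1}(2\delta/s)^p\ll(\#P)^2(\delta/\sigma)^p.$$
Fix $Y_1,\dots,Y_q$ for which the number of such pairs obeys this bound.

Tile $\mathcal M$ by translates of a cube of diameter $\delta$. By Cauchy–Schwarz, $L(P)$ meets $\gg(\sigma/\delta)^p$ of the cubes. The union $E$ of these cubes has volume $\gg\sigma^p$ and diameter $\ll\sigma$.

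Now use Ruzsa's covering argument. Take a maximal family of points $T_j$ in the ball $\|T\|\le\sigma$ such that the sets $T_j+E$ are disjoint. By volume, the family has $O(1)$ members. For every $T$ in this ball, $T+E$ meets some $T_j+E$. Therefore
$$\Big\|T-T_j-\sum_i(u_i-u_i')Y_i\Big\|\le2\delta\qquad\text{for some }j\text{ and }u,u'\in P.\tag{5}$$

*Step 3: clear denominators.* Fix a real basis of $\mathcal M$ contained in $\mathrm{Ad}\,\Gamma$. The matrices $\delta^2Y_i$ and $\delta^2T_j$ have $O(1)$ coordinates in total, and for large $n$ all of them lie in $[-1,1]$. By Lemma 4, with $4Cn$ in place of $n$, each coordinate is within $\delta^4$ of a ratio of short scalars.

Let $b\neq0$ be the product of the denominators; it is short. Putting the ratios over this common denominator gives short matrices $Y_i'$ and $T_j'$ with
$$\Big\|\frac{Y_i'}{b\delta^2}-Y_i\Big\|\ll\delta^2,\qquad\Big\|\frac{T_j'}{b\delta^2}-T_j\Big\|\ll\delta^2.$$
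For $T$ as in (5), the matrix $T'=T_j'+\sum_i(u_i-u_i')Y_i'$ is short. Since $|u_i-u_i'|\le2/\delta$, it satisfies $\|T'/(b\delta^2)-T\|\ll\delta$.

Multiply by $b\delta^2$ and put $\rho=|b|\delta^2\sigma$. Every matrix of norm at most $\rho$ is then within $O(\rho\delta/\sigma)$ of a short matrix. By (4) this error is $O(e^{-n/(2q)}\rho)$, and by (3) we have $|\log\rho|\ll n$. Finally, replace $n$ by $3qn$. ∎

## 5. Proof of Theorem 2

Fix $k$ large enough for both Lemma 3 and Proposition 5.

Let $T=\sum_i\epsilon_i\,\mathrm{Ad}\,\gamma_i\in W_k(n)$, with $\epsilon_i=\pm1$. Let $\exp Z\in\Gamma$ with $|Z|\le e^{-Kn}$, where $K\ge k$ is a large fixed integer. By (3) and Taylor's formula,
$$\prod_i\gamma_i\exp(\epsilon_iZ)\gamma_i^{-1}=\prod_i\exp\big(\epsilon_i\mathrm{Ad}(\gamma_i)Z\big)=\exp\big(TZ+O(e^{2C_kn}|Z|^2)\big).$$
Call this element $\exp Z'$. If $K$ is large enough, then
$$\exp Z'\in\Gamma,\qquad|Z'-TZ|\le e^{-2kn}|Z|,\qquad\ell(\exp Z')\ll\ell(\exp Z)+n.\tag{6}$$

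**Lemma 6.** *There are $c>0$ and $\varepsilon\in(0,1/2)$ such that, whenever $0<d(g)\le\varepsilon$, some $\gamma\in\Gamma$ satisfies*
$$d(g,\gamma)\le d(g)^{1+c},\qquad\ell(\gamma)\ll\log(1/d(g)).$$

*Proof.* Write $g=\exp V$, where $|V|=e^{-t}\asymp d(g)$ and $t$ is large. Put
$$m=\Big\lfloor\frac{t}{3k(k+1)K}\Big\rfloor,\qquad n=(k+1)m.$$
Thus $m\gg t$ and $kKn\le t/3$. We make three choices.

- Lemma 3(a), with parameter $Kn$, gives $\exp Z_0\in\Gamma$ of length $\ll t$ with $e^{-t/3}\le|Z_0|\le e^{-Kn}$.
- Lemma 3(b), with parameter $m$, gives a scalar $b\in W_k(n)$ with $e^{-km}\le|b|\le e^{-m}$.
- Proposition 5, with parameter $n$, gives $\rho\in[e^{-kn},e^{kn}]\subset[e^{-t/3},e^{t/3}]$.

First we shrink $Z_0$ to the right size. Applying (6) repeatedly with $T=b$ gives $Z_1,Z_2,\dots$ with $\exp Z_j\in\Gamma$ and
$$\tfrac12e^{-km}\le|Z_{j+1}|/|Z_j|\le2e^{-m}.$$
We have $\rho|Z_0|\ge e^{-2t/3}\ge C_0|V|$. Let $j$ be the last index with $\rho|Z_j|\ge C_0|V|$. Then
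$$C_0|V|\le\rho|Z_j|\le2C_0e^{km}|V|.$$
Since $m\gg t$, we have $j=O(1)$, and hence $\ell(\exp Z_j)\ll t$.

By (2), $V=TZ_j$ for some $T$ with $\|T\|\le\rho$. Choose $T'\in W_k(n)$ within $e^{-n}\rho$ of $T$, and apply (6) to $T'$ and $Z_j$. This gives $\gamma=\exp Z'\in\Gamma$ of length $\ll t$ with
$$|Z'-V|\le(e^{-n}\rho+e^{-2kn})|Z_j|\le2e^{-n}\rho|Z_j|\le4C_0e^{-m}|V|.$$
The lemma follows because $m\gg t$ and $\exp$ is Lipschitz near $0$. ∎

*Proof of Theorem 2.* By density there is a finite set $F\subset\Gamma$ that comes within $\varepsilon$ of every point of the closed unit ball of $G$. We repeatedly replace $g$ by $g\gamma^{-1}$ for suitable $\gamma\in\Gamma$, using $d(g\gamma^{-1})=d(g,\gamma)$.

While $d(g)>1$, take the point at distance $1$ from $\mathrm{id}$ on a minimizing geodesic to $g$, and choose $\gamma\in F$ within $\varepsilon$ of it. This lowers $d(g)$ by at least $1/2$. Once $d(g)\le1$, one more element of $F$ gives $d(g)\le\varepsilon$. These steps cost total length $\ll1+d(g)$, where $g$ is the original element.

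While $r\le d(g)\le\varepsilon$, choose $\gamma$ by Lemma 6. The successive values of $\log(1/d(g))$ at these steps grow by a factor of at least $1+c$, and they are at most $\log(1/r)$. So these steps cost total length $\ll\log(1/r)$.

If $\gamma_1,\dots,\gamma_N$ are the elements used, the original $g$ satisfies $d(g,\gamma_N\cdots\gamma_1)<r$. ∎

This completes the proof of Theorem 1.

## 6. Supplement: the auxiliary equidistribution theorem

Nothing above depends on this section. Here we derive [KK, Theorem 1.5] from the same external flattening estimate that Kim and Kogler quote, which we do not reprove. We keep their idea of smoothing and then applying the spectral gap. We remove their recurrence estimate, their $L^\infty$ flattening, their dimension estimate on $X$ and their height cut-offs.

Let $B_s$ be the ball of radius $s$ about $\mathrm{id}$, let $m_G$ and $m_X$ be Haar measures with $m_X(X)=1$, and put $P_\delta=1_{B_\delta}/m_G(B_\delta)$. A probability measure $\nu$ supported in $B_\varepsilon$ is *$(c_1,c_2,\varepsilon)$-Diophantine* if, for all large $n$, the measure $\nu^{*n}$ gives mass at most $\varepsilon^{c_2n}$ to the $\varepsilon^{c_1n}$-neighbourhood of every proper closed connected subgroup. We take $\nu$ symmetric, as the proof in [KK] also does.

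> **Flattening** ([BISG, Corollary 4.2], in the form quoted in [KK, §3.2]). Given $c_1,c_2,\alpha>0$, there are $\varepsilon_1,D>0$ with the following property. If $\nu$ is symmetric and $(c_1,c_2,\varepsilon)$-Diophantine with $\varepsilon\le\varepsilon_1$, then $\|\nu^{*m}*P_\delta\|_2\le\delta^{-\alpha}$ for all small $\delta$ and all $m\ge D\log(1/\delta)/\log(1/\varepsilon)$.

We also use a second listed property of the height: the injectivity radius at $x$ is $\gg\mathrm{ht}(x)^{-O(1)}$.

**Theorem 7.** *Let $\mu$ be a compactly supported probability measure on $G$ whose averaging operator on $L^2_0(X)$ has spectral radius less than $1$. There are $\theta=\theta(\mu)>0$ and $\varepsilon_0=\varepsilon_0(\mu,c_1,c_2)>0$ such that the following holds. Let $\nu$ be symmetric and $(c_1,c_2,\varepsilon)$-Diophantine with $\varepsilon\le\varepsilon_0$. Then there is $\beta=\beta(\mu,\varepsilon)$ such that, with $m$ the integer nearest to $\beta n$,*
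$$\Big|\int f(gx_0)\,d(\mu^{*n}*\nu^{*m})(g)-\int f\,dm_X\Big|\ll_{\Lambda,\mu,\nu}\big(\mathrm{Lip}(f)+\mathrm{ht}(x_0)\|f\|_\infty\big)e^{-\theta n}$$
*for all bounded Lipschitz $f$, all $x_0\in X$ and all $n\ge1$.*

*Proof.* We may assume that $\int f\,dm_X=0$ and that $n$ is large. Put $F(x)=\int f(gx)\,d\mu^{*n}(g)$. There are $L,c>0$, depending on $\mu$, with
$$\mathrm{Lip}(F)\le e^{Ln}\mathrm{Lip}(f),\qquad\|F\|_2\ll e^{-cn}\|f\|_\infty.$$
Take $\delta=e^{-2Ln}$, $\alpha=c/(8L)$ and $\beta=3LD/\log(1/\varepsilon)$. The probability density $\phi=P_\delta*\nu^{*m}$ is supported in $B_R$, where $R=\varepsilon m+1$. By flattening and symmetry, $\|\phi\|_2\le e^{cn/4}$. The integral to be estimated differs by at most $\delta\,\mathrm{Lip}(F)\le e^{-Ln}\mathrm{Lip}(f)$ from
$$\mathcal I=\int_{B_R}F(gx_0)\phi(g)\,dm_G(g).$$

The map $g\mapsto gx_0$ is injective on $B_{2s}$ for some $s$ with $\mathrm{ht}(x_0)^{-O(1)}\ll s\le1$. If distinct points $g_i\in B_R$ have the same image, then the sets $g_iB_s\subset B_{R+1}$ are disjoint. So on $B_R$ this map has multiplicity at most
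$$m_G(B_{R+1})/m_G(B_s)\ll e^{ER}\,\mathrm{ht}(x_0)^{2J},$$
where $E,J\ge1$ depend only on $G$ and $\Lambda$.

Choose $\varepsilon_0\le\varepsilon_1$ so small that $E\varepsilon\beta\le c/2$ for all $\varepsilon\le\varepsilon_0$. Cauchy–Schwarz then gives
$$|\mathcal I|\ll\|\phi\|_2\,e^{cn/4}\,\mathrm{ht}(x_0)^J\,\|F\|_2\ll\mathrm{ht}(x_0)^Je^{-cn/2}\|f\|_\infty.$$
We also have $|\mathcal I|\le\|f\|_\infty$. Since $\min(1,u)\le u^{1/J}$, it follows that $|\mathcal I|\ll\mathrm{ht}(x_0)e^{-cn/(2J)}\|f\|_\infty$. Take $\theta=\min(L,c/(2J))$. ∎
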